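# The sharp error of hidden Markov maximum likelihood under arbitrary slow switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time series is drawn from $k$ sources that alternate arbitrarily, each staying active for at least $m$ steps. Kozdoba and Mannor showed that the maximum likelihood hidden Markov model (HMM) matches a second moment of the data up to $O(\sqrt{\log m/m})$. Under weaker hypotheses we improve this to $O((\log m)^{3/2}/m)$. If the sources are distinct and each is active a positive fraction of the time, we show that the estimator recovers the sources themselves from $N$ samples, with error $O((\log m/m)^2+N^{-1/2})$. The term $(\log m/m)^2$ is sharp for every such family of sources. If only the average duration is at least $m$, the sharp term is $\log m/m$.

## 1. Setting and previous results

Let $A$ be an alphabet of size $d$, and let $\mu_1,\dots,\mu_k$ be distributions on $A$, with $k\ge2$. Fix labels $z\in[k]^N$. We observe independent variables $X_t\sim\mu_{z_t}$.

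For a label sequence $s$, write $\mu_s(x)=\prod_t\mu_{s_t}(x_t)$ and $\operatorname{sw}(s)=\#\{t:s_t\ne s_{t+1}\}$. Norms are $\ell^1$ norms and logarithms are natural. We call $z$

- **$m$-persistent** if every maximal constant run, except possibly the last, has length at least $m$;
- **$m$-sparse** if $\operatorname{sw}(z)\le N/m$.

Persistence is the Interval Model of [1], and it implies sparsity. Put $N_j=\#\{t:z_t=j\}$.

A $k$-state HMM $\theta=(\pi,p,\nu)$ has joint law and likelihood
$$P_\theta(s,x)=\pi(s_1)\,\nu_s(x)\prod_{t<N}p_{s_ts_{t+1}},\qquad L(\theta)=\sum_sP_\theta(s,X).$$
Let $\mathcal H_\delta$ consist of the HMMs for which all entries of $p$ and $\nu$ are at least $\delta$. Throughout, $\hat\theta=(\hat\pi,\hat p,\hat\nu)$ is any maximizer of $L$ on $\mathcal H_\delta$, and
$$0\le\delta\le\min\{1/m,\ \min_{j,x}\mu_j(x)\}.$$
The case $\delta=0$ is the unconstrained estimator.

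For a probability $\phi$ on $A\times[k]$, define
$$M=\frac1{N-1}\sum_{t<N}\mu_{z_t}\otimes\mu_{z_{t+1}},\qquad M_{\phi,\theta}(x,x')=\sum_{i,j}\phi(x,i)p_{ij}\nu_j(x').$$
The discrepancy used in [1] is $D(\theta)=\inf_\phi\|M-M_{\phi,\theta}\|-3/m$, where the $A$-marginal of $\phi$ must be within $3/m$ of the first marginal of $M$. Let $D^*(\theta)=\inf_\phi\|M-M_{\phi,\theta}\|$, where these marginals must be equal. Then $D\le D^*-3/m$.

**The previous bound.** Kozdoba and Mannor [1] prove that, for persistent $z$ and $\delta>0$,
$$D(\hat\theta)\le\sqrt{\log_2(3km)/m}$$
with probability tending to one as $\min_jN_j\to\infty$. When $M$ has rank $k$, this locates the linear span of the sources, but not the individual sources. They also propose relaxing the minimum duration assumption. To my knowledge, theirs is the best previous guarantee for this estimator in this model.

**Related work.** The general theory of misspecified HMMs [2, 3, 4] treats stationary data and compares the estimator with the best Kullback–Leibler approximation. It does not bound the distance from that approximation to the sources. The recovery rates in [5, 6] assume that the data come from an HMM.

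For a known HMM with switching rate $1/m$, the smoothing error is $O(1/m)$ [7]. One might therefore expect a bias of order $1/m$ here. We show that under persistence this term cancels.

## 2. Results

The first theorem needs no separation of the sources, no lower bound on the $N_j$ and no minimum duration.

**Theorem 1.** Let $z$ be $m$-sparse, with $m\ge3$, $N\ge2$, and let $u\ge1$. Put
$$\eta=\frac{\log m+k}{m}+\frac{k^2(k+d)\log N+u}{N}.$$
There is an absolute constant $C$ such that, with probability at least $1-e^{-u}$,
$$D^*(\hat\theta)\le C\Big(k\eta\sqrt{\log m}+d\delta+\sqrt{(kd+u)/N}\Big).$$

For fixed $k,d$ and $N\ge um^2$, this is $O((\log m)^{3/2}/m)$, uniformly in the sources.

Next we compare $\hat\theta$ with the estimator that knows the labels. Let $e_x$ be the point mass at $x$, and put
$$\mu_j^\circ=\frac1{N_j}\sum_{t:z_t=j}e_{X_t},\qquad c_{ab}=\#\{t:z_t=a,\ z_{t+1}=b\},\qquad p^\circ_{ab}=\frac{c_{ab}}{\sum_{b'}c_{ab'}}.$$

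**Theorem 2.** Fix distinct, strictly positive sources and $w>0$. There are $m_0$ and $C$, depending only on these, with the following property. Let $m\ge m_0$, $u\ge1$, $N\ge um^3$ and $\min_jN_j\ge wN$. With probability at least $1-e^{-u}$, after relabelling the states of $\hat\theta$:

(a) if $z$ is $m$-sparse, then $\max_j\|\hat\nu_j-\mu_j^\circ\|\le C\log m/m$;

(b) if $z$ is $m$-persistent, then
$$\max_j\|\hat\nu_j-\mu_j^\circ\|\le C\frac{\log^2m}{m^2},\qquad \max_{a,b}|\hat p_{ab}-p^\circ_{ab}|\le C\Big(\frac{\log^2m}{m^2}+\delta\Big).$$

The sources need not be linearly independent. Strict positivity is also assumed in [1].

**Corollary 3.** In the setting of Theorem 2(b), drop the condition $N\ge um^3$. With probability at least $1-e^{-u}$, after relabelling,
$$\max_j\|\hat\nu_j-\mu_j\|\le C\Big(\frac{\log^2m}{m^2}+\sqrt{\frac uN}\Big).$$
The same bound, plus $C\delta$, holds for $D^*(\hat\theta)$. If $N\to\infty$ and $m/(N^{1/4}\log N)\to\infty$, then $\sqrt N\|\hat\nu_j-\mu_j^\circ\|\to0$ in probability.

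**Theorem 4 (sharpness).** Fix any distinct, strictly positive sources. Let the integers $m,J$ satisfy $m\to\infty$ and $J/m^2\to\infty$. Exponents on labels denote repetition, and the states are labelled as in Theorem 2.

(a) For the persistent sequence $z=(1^m2^m)^J3^{Jm}\cdots k^{Jm}$ and $\delta\le m^{-2}$,
$$\frac{m^2}{\log^2m}(\hat\nu_1-\mu_1^\circ)\longrightarrow\frac{2(\mu_1-\mu_2)}{\mathrm{KL}(\mu_2\|\mu_1)^2}\quad\text{in probability.}$$

(b) Let $c_0^{-1}=2\log\max_x(\mu_2(x)/\mu_1(x))$ and $\ell=\lfloor c_0\log m\rfloor$. For the sparse sequence $z=(1^{2m-\ell}2^\ell)^J2^{2mJ}\cdots k^{2mJ}$,
$$\frac m{\log m}(\hat\nu_1-\mu_1^\circ)\longrightarrow\frac{c_0}2(\mu_2-\mu_1)\quad\text{in probability.}$$

Thus both emission rates in Theorem 2 are sharp, as is the threshold $N^{1/4}\log N$ in Corollary 3. These lower bounds concern the maximum likelihood estimator, not all estimators. We do not claim that Theorem 1 is sharp.

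## 3. Preliminaries

Assume $m\ge2k$ and that $z$ is sparse. Take emissions $\mu$, off-diagonal transitions $1/m$ and initial state $z_1$. Keeping only the path $z$, as in [1], gives
$$L(\hat\theta)\ge\mu_z(X)\exp\{-N(\log m+2k)/m\}.\tag{1}$$

Given $\theta$, let $\Pi(s)=P_\theta(s,X)/L(\theta)$ be the posterior law of the hidden path $S$. For any $R\ge0$, Jensen's inequality gives the EM inequality [8]:
$$E_\Pi\log\frac{R(S,X)}{P_\theta(S,X)}\le\log\frac{\sum_sR(s,X)}{L(\theta)}.\tag{2}$$
Define
$$n_i=\sum_{t\le N}\Pi(S_t=i),\qquad \bar\nu_i=\frac1{n_i}\sum_t\Pi(S_t=i)e_{X_t},$$
$$n_i'=\sum_{t<N}\Pi(S_t=i),\qquad \bar p_{ij}=\frac1{n_i'}\sum_{t<N}\Pi(S_t=i,S_{t+1}=j).$$

**Lemma 5.** Let $q,v$ be probability vectors on $n$ points, with $q\ge\delta$ and $n\delta\le1/2$. Suppose that $\sum_xv_x\log(q'_x/q_x)\le\beta$ for every probability vector $q'\ge\delta$. Then
$$\|q-v\|\le\sqrt{2\beta}+2n\delta,\qquad v_x\le4q_x+2\beta.$$
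If $v\ge\delta$, the term $2n\delta$ can be omitted.

*Proof.* By continuity, there is $\tau\in[1,2]$ for which $q_x^*=\max(\delta,v_x/\tau)$ sums to one. If $v\ge\delta$, take $q^*=v$.

For each $x$, either $v_x=\tau q_x^*$, or else $v_x\le\tau q^*_x$ and $q_x^*=\delta\le q_x$. Hence
$$\beta\ge\sum_xv_x\log(q^*_x/q_x)\ge\tau\,\mathrm{KL}(q^*\|q).$$
Also $\|q^*-v\|=2\sum_x(q^*_x-v_x)_+\le2n\delta$. Pinsker's inequality now gives the first claim. The variational inequality for relative entropy gives $q_x^*\le\beta+\log(1+(e-1)q_x)\le\beta+2q_x$. Since $v_x\le2q_x^*$, the second claim follows. ∎

Suppose $\theta\in\mathcal H_\delta$ and $\log L(\theta)\ge\log L(\hat\theta)-\beta_0$. Apply (2) to HMMs that differ from $\theta$ in one row. This verifies the hypothesis of Lemma 5 for $(q,v)=(\nu_i,\bar\nu_i)$ with $\beta=\beta_0/n_i$, and for $(q,v)=(p_i,\bar p_i)$ with $\beta=\beta_0/n_i'$.

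## 4. Proof of Theorem 1

We bound the moment error by a product of two quantities, each of order about $\sqrt\eta$. In this section $C$ is absolute. Since $D^*\le2$, we may assume $m\ge2k$.

Take $\theta=\hat\theta$ and put
$$\alpha_{ji}=\sum_{t:z_t=j}\Pi(S_t=i),\qquad U_{ji}=\sum_{t:z_t=j}\Pi(S_t=i)(e_{X_t}-\nu_i),$$
$$V_{ji}=\sum_{t<N:z_t=j}E_\Pi\big[1\{S_t=i\}(e_{S_{t+1}}-p_i)\big].$$
Terms of zero weight are omitted. Lemma 5 with $\beta=0$ gives
$$\sum_i\Big\|\sum_jU_{ji}\Big\|+\sum_i\Big\|\sum_jV_{ji}\Big\|\le4(d+k)\delta N.\tag{3}$$
(If $d\delta>1/2$, use the trivial bound $2N$ for the first sum.)

**A bound from the method of types.** We use Shtarkov's sum [9]. Let $\mathcal R$ be a family of subprobabilities on pairs $(s,x)$, all constant on the cells of one partition with $K$ cells. On a cell $B$ each $R$ is at most $1/|B|$, so $\sum_{s,x}\sup_RR(s,x)\le K$. By Markov's inequality, with probability at least $1-e^{-v}$, every $R\in\mathcal R$ satisfies $\sum_sR(s,X)\le Ke^v\mu_z(X)$.

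We shall use at most $1+k^22^kN$ such families, each with $\log K\le Ck^2(k+d)\log N$. By a union bound, (1) and (2), with probability at least $1-e^{-u}/3$ all their members satisfy
$$E_\Pi\log\frac{R(S,X)}{P_\theta(S,X)}\le CN\eta.\tag{4}$$

**The first factor.** The first family consists of the HMMs whose transition and emission matrices at time $t$ may depend on $z_t$. The partition records $s_1$ and the counts of $(z_t,s_t,s_{t+1})$ and $(z_t,s_t,x_t)$.

Choose the member with initial law $\pi$ whose rows are the corresponding normalized posterior counts. The left side of (4) is then a weighted sum of relative entropies, with weights at most $\alpha_{ji}$. Pinsker's inequality gives
$$\sum_{j,i}\frac{\|U_{ji}\|^2+\|V_{ji}\|^2}{\alpha_{ji}}\le CN\eta.\tag{5}$$

**The second factor.** We claim that distant sources rarely share a hidden state:
$$\|\mu_j-\mu_{j'}\|^2\sum_i\min(\alpha_{ji},\alpha_{j'i})\le CN\eta\log m.\tag{6}$$
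Let $\Delta=\|\mu_j-\mu_{j'}\|>0$ and $\ell=\lceil8\Delta^{-2}\log m\rceil\le12\Delta^{-2}\log m$. It suffices to bound the sum in (6) by $C\ell N\eta$. This is trivial if $\ell>N$, so assume $\ell\le N$.

By Hoeffding's inequality there is a test $\psi:A^\ell\to\{j,j'\}$ between $\mu_j^{\otimes\ell}$ and $\mu_{j'}^{\otimes\ell}$ with both error probabilities at most $e^{-\ell\Delta^2/8}\le1/m$. Put
$$\psi_t=\psi(x_{t+1},\dots,x_{t+\ell}),\qquad \mathcal T=\{t\le N-\ell:z_t=\dots=z_{t+\ell}\in\{j,j'\}\}.$$
Call $g:[k]\to\{j,j'\}$ *admissible* for an HMM if, from each state $S_t=i$, that HMM gives the event $\psi_t=g(i)$ probability at most $1/2$. Every HMM has an admissible $g$. For each residue $h$ modulo $\ell$, define
$$G_h(s,x)=\prod_{\substack{t\in\mathcal T,\ t\equiv h\\ g(s_t)=z_t}}\Big(\tfrac12+1\{\psi_t=z_t\}\Big).$$
If $g$ is admissible for $\theta'$, successive conditioning shows that $P_{\theta'}G_h$ is a subprobability. For fixed $(j,j',g,h)$, these functions form one of our families. Its partition records $s_1$, the transition and emission counts, and the numbers of factors $1/2$ and $3/2$.

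Take $g$ admissible for $\theta$ and sum (4) over $h$. This gives
$$\log\tfrac32\sum_{t\in\mathcal T}\Pi(g(S_t)=z_t)\le C\ell N\eta+\log3\cdot\#\{t\in\mathcal T:\psi_t\ne z_t\}.$$
Within a residue class the test errors are independent, so their number $Y$ satisfies $Ee^Y\le e^{2N/m}$. Hence, with probability at least $1-e^{-u}/3$, the last count is at most $C\ell N\eta$ for every pair $j,j'$.

At most $\ell(N/m+1)$ times with label $j$ or $j'$ lie outside $\mathcal T$. Therefore $\sum_i\alpha_{g(i)i}\le C\ell N\eta$, which proves (6).

**Conclusion.** Let $j(i)$ maximize $\alpha_{ji}$ over $j$. By (6),
$$\sum_{j,i}\alpha_{ji}\|\mu_j-\mu_{j(i)}\|^2\le Ck^2N\eta\log m.$$
Write $\mu_j=\mu_{j(i)}+(\mu_j-\mu_{j(i)})$. Then (3), (5) and Cauchy–Schwarz give
$$\Big\|\sum_{j,i}\mu_j\otimes U_{ji}\Big\|+\Big\|\sum_{j,i}\mu_j\otimes V_{ji}\Big\|\le CN\big(k\eta\sqrt{\log m}+d\delta\big).\tag{7}$$

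Choose $\phi(x,i)=(N-1)^{-1}\sum_{t<N}\mu_{z_t}(x)\Pi(S_t=i)$, which has the required marginal. Viewing $\nu$ as a stochastic matrix,
$$(N-1)(M-M_{\phi,\theta})=\sum_{t<N}\mu_{z_t}\otimes(\mu_{z_{t+1}}-E_\Pi\nu_{S_{t+1}})+\sum_{j,i}\mu_j\otimes(V_{ji}\nu).$$
In the first sum, replace $\mu_{z_t}$ by $\mu_{z_{t+1}}$ and add the missing term for time $1$. Up to an error of $4N/m+2$, that sum becomes
$$W+\sum_{j,i}\mu_j\otimes U_{ji},\qquad W=\sum_t\mu_{z_t}\otimes(\mu_{z_t}-e_{X_t}).$$
We have $E\|W\|\le\sum_j\sqrt{dN_j}\le\sqrt{kdN}$. By the bounded differences inequality, $\|W\|\le C\sqrt{(kd+u)N}$ with probability at least $1-e^{-u}/3$. Multiplication by $\nu$ does not increase the norm, so (7) completes the proof. ∎

## 5. Proof of Theorem 2

The key observation is this. A window of length $O(\log m)$, sliding along $z$, sees each switch exactly once in each position. The empirical distribution of label windows is therefore nearly Markov, whatever the switching pattern. It lacks only the paths with two or more switches, which have Markov probability $O(\log^2m/m^2)$. Bayes' rule then cancels the first-order bias.

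Constants $c,C$ now depend on the sources and $w$, and $m$ is sufficiently large. An event is *likely* if it fails with probability at most $Ce^{-u}/m$. We work on the intersection of a bounded number of likely events. The first, from Hoeffding's inequality, is
$$\max_j\|\mu_j^\circ-\mu_j\|\le Cm^{-3/2}\log m.\tag{8}$$

Fix $\gamma>0$ such that $\sum_x\mu_i(x)^\alpha\mu_j(x)^{1-\alpha}\le e^{-\gamma}$ for all $i\ne j$ and $\alpha\in\{1/2,3/4\}$. Let $E_y$ denote expectation under $\mu_y$, and let $|s-y|$ be Hamming distance. For these values of $\alpha$,
$$E_y(\mu_s/\mu_y)^\alpha\le e^{-\gamma|s-y|}.\tag{9}$$
Put $C_1=k\sum_{\ell\ge1}\ell e^{-\gamma\ell/2}$. Fix $\kappa\in(0,1/2)$ with $2k\sqrt\kappa+8\kappa\le\gamma/6$ and $C_1\sqrt\kappa\le w/8$. Set
$$r=\lceil240\gamma^{-1}\log m\rceil,\qquad\varepsilon=m^{-6}.$$
For any HMM, define
$$\rho=\max_a(1-p_{aa}),\qquad\lambda=\max_{j,x}\big|\log(\nu_j(x)/\mu_j(x))\big|.$$

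### Step 1. Coarse consistency

We show that it is likely that some relabelling of $\hat\theta$ has $\rho,\lambda<\kappa/2$.

Let $\mathcal K$ be the compact set of pairs $(p,\nu)$ with no such relabelling. Let $P^\ell$ be the law of $\ell$ symbols from $(p,\nu)$ with uniform initial state. Define
$$h_{j,\ell}=\sum_{x\in A^\ell}\sqrt{P^\ell(x)\mu_j^{\otimes\ell}(x)}.$$
These affinities are continuous in $(p,\nu)$, at most one, and nonincreasing in $\ell$.

Under an HMM, the empirical symbol distribution converges almost surely, with one possible limit for each closed class of the chain. If all the $\mu_j$ are possible limits, there are $k$ closed classes. Then $p=I$ and $\nu$ is a permutation of $\mu$. So at each point of $\mathcal K$, some $\mu_j$ is not a possible limit, and $h_{j,\ell}\to0$ for that $j$. By Dini's theorem we can fix $\ell$ such that
$$\log(4k)+w\log\min_jh_{j,\ell}\le-1\quad\text{on }\mathcal K.$$

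Cut the data into blocks of length $\ell$. For each $j$, at least $wN/(2\ell)$ blocks have constant label $j$. Except with probability $Ce^{-cN}$, their empirical distribution is at most $2\mu_j^{\otimes\ell}$ pointwise.

Under the HMM, the conditional probability of a block $x$ given the past is at most $kP^\ell(x)$. By Jensen's inequality, the average of $\log(kP^\ell/\mu_j^{\otimes\ell})$ over the blocks labelled $j$ is at most $\log(4k)+2\log h_{j,\ell}$. At most $\ell(N/m+1)$ sites lie outside constant blocks. Thus, uniformly on $\mathcal K$,
$$\log\big(L(\theta)/\mu_z(X)\big)\le-N/\ell+CN/m.$$
For large $m$, inequality (1) therefore excludes $\mathcal K$. Fix the resulting labelling.

### Step 2. Regularization

Replace $\hat\theta$ by $\theta=(\hat\pi,p,\hat\nu)$, where $p_{ab}=(1-k\varepsilon)\hat p_{ab}+\varepsilon$. Then $\theta\in\mathcal H_\delta$ and $\log L(\theta)\ge\log L(\hat\theta)-2k\varepsilon N$. Its pair $(p,\nu)$ lies in the convex set
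$$\Theta=\{(p,\nu):p\ge\varepsilon,\ \rho\le\kappa,\ \lambda\le\kappa\}.$$
From now on, $\Pi$ is the posterior under $\theta$. Provided that all $n_i'\ge wN/2$, Lemma 5 applies with $\beta=C\varepsilon$ and gives
$$\|\nu_i-\bar\nu_i\|\le Cm^{-3},\qquad\|p_i-\bar p_i\|\le C(m^{-3}+\delta),\qquad\bar p_{ab}\le Cp_{ab}.\tag{10}$$
For the first inequality, the lemma initially gives $C/m$. This implies $\bar\nu_i\ge\delta$, so the term involving $\delta$ can be omitted.

### Step 3. Localization

Let $\Omega_{ab}$ be the set of paths $s=(s_{-r},\dots,s_r)$ with $s_{-r}=a$ and $s_r=b$. Define
$$\omega(s)=\prod_{t=-r}^{r-1}p_{s_ts_{t+1}},\qquad Q_\theta^{ab}(s\mid x)=\frac{\omega(s)\nu_s(x)}{\sum_{s'\in\Omega_{ab}}\omega(s')\nu_{s'}(x)}.$$

**Lemma 6.** Let $y$ be a path on $[-r,r]$ with at most two switches. There is a set $\mathcal G_y$ with $\mu_y(\mathcal G_y^c)\le m^{-10}$ and the following property. For every $x\in\mathcal G_y$ and $\theta\in\Theta$, the laws of $(s_0,s_1)$ under any two of the measures $Q_\theta^{ab}(\cdot\mid x)$ are within $m^{-10}$.

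*Proof.* Let $Y=\sum_{|s-y|\ge r/2}\kappa^{\operatorname{sw}(s)}\mu_s/\mu_y$, where the endpoints of $s$ are free. By (9) and subadditivity of the square root,
$$E_y\sqrt Y\le k(1+k\sqrt\kappa)^{2r}e^{-\gamma r/2}\le ke^{-\gamma r/3}.$$
So the complement of $\mathcal G_y=\{Y\le e^{-\gamma r/3}\}$ has probability at most $km^{-40}$.

Changing the endpoints of $y$ to $a,b$ gives a path with at most four switches. Keep only this path in the denominator of $Q_\theta^{ab}$. On $\mathcal G_y$ we obtain
$$Q_\theta^{ab}(|s-y|\ge r/2\mid x)\le C\varepsilon^{-4}e^{8\kappa r}Y\le Cm^{-16}.$$

We finish with a swapping argument, as in [10]. Draw $s,s'$ independently under two boundary conditions. Except with probability $Cm^{-16}$, they differ at fewer than $r$ sites. They then agree at some negative site and at some positive site.

On the set of pairs with such agreements, exchange the portions between the first and last agreement. This is a measure-preserving involution, and it exchanges $(s_0,s_1)$ with $(s_0',s_1')$. The two laws are therefore within $Cm^{-16}$. ∎

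For $t\in T=\{r+1,\dots,N-r\}$, let $z^t$ and $X^t$ be the windows of radius $r$ centred at $t$. Write $Q_t=Q_\theta^{z_{t-r}z_{t+r}}(\cdot\mid X^t)$.

Expectations over the data will always be computed with $\theta$ held fixed. The next lemma lets us substitute the data-dependent $\theta$ afterwards.

**Lemma 7.** Let $g_t(\theta)\in[-1,1]$ be functions of $X^t$ that are $m^C$-Lipschitz in $\theta\in\Theta$. Put $v(\theta)=N^{-1}\sum_{t\in T}E|g_t(\theta)|$. It is likely that, for all $\theta\in\Theta$,
$$\Big|\frac1N\sum_{t\in T}(g_t-Eg_t)\Big|\le Cr\sqrt{v(\theta)}\,m^{-3/2}+Cr^2m^{-3}.$$

*Proof.* Take a net of size $m^{O(1)}$ that approximates every $g_t$ within $m^{-3}$. Within each residue class modulo $2r+1$, the summands are independent, and their variances are at most $E|g_t|$.

Apply Bernstein's inequality to each class and each net point, with exponent $u'=u+C\log m$. By Cauchy–Schwarz over the classes, the total deviation is at most $C\sqrt{rNvu'}+Cru'$. Now use $u'/N\le Crm^{-3}$. Passing from the net to $\Theta$ costs $O(rm^{-3})$. ∎

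All parameters in $\Theta$ are at least $\varepsilon$. Hence probabilities under $Q_\theta^{ab}$ are $Cr/\varepsilon$-Lipschitz, and Lemma 7 applies to them.

Consider the times $t$ for which $z^t$ has at most two switches. Call such a time *good* if $X^t\in\mathcal G_{z^t}$, and *bad* otherwise. By Lemma 7, it is likely that at most $CNr^2m^{-3}$ times are bad.

The restriction of $\Pi$ to the window at $t$ is a mixture of the measures $Q_\theta^{ab}(\cdot\mid X^t)$. So at a good time, the posterior law of $(S_t,S_{t+1})$ is within $m^{-10}$ of the law of $(s_0,s_1)$ under any one of them.

### Step 4. Proof of part (a)

Let $\mathbf a$ denote the constant path with value $a$. We first prove, by a Peierls argument, that on $\Theta$,
$$E_{\mathbf a}Q_\theta^{aa}(s_0\ne a\mid X)\le C_1\rho^{3/2}.\tag{11}$$
If $s_0\ne a$, let $I\ni0$ be the maximal interval on which $s\ne a$, and let $\sigma=s|_I$. Among paths with a given pair $(I,\sigma)$, replacing $\sigma$ by $a$'s is injective. The probability of $(I,\sigma)$ is therefore at most $\min(1,W)\le W^{3/4}$, where
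$$W=\rho^2\kappa^{\operatorname{sw}(\sigma)}e^{6\kappa|I|}\prod_{t\in I}\frac{\mu_{\sigma_t}(X_t)}{\mu_a(X_t)}.$$
By (9), the expectation of the sum over $(I,\sigma)$ is at most
$$\rho^{3/2}\sum_\ell\ell\, k(1+k\sqrt\kappa)^\ell e^{(6\kappa-\gamma)\ell}\le C_1\rho^{3/2}.$$
This proves (11).

Let $\mathrm{err}=N^{-1}\sum_t\Pi(S_t\ne z_t)$. At most $2rN/m$ windows are nonconstant. Step 3 and (11) give
$$\mathrm{err}\le C_1\rho^{3/2}+Cr/m\le w\rho/8+Cr/m.$$
In particular $n_i'\ge wN/2$, so (10) holds.

Since $E_\Pi\operatorname{sw}(S)\le N/m+2N\,\mathrm{err}$, we have
$$1-\bar p_{aa}\le\frac2w\Big(\frac1m+2\,\mathrm{err}\Big)\le\rho/2+Cr/m.$$
By (10), $\rho\le\rho/2+Cr/m$. Also $\|\bar\nu_j-\mu_j^\circ\|\le C\,\mathrm{err}$. Together with (8) and (10), these bounds prove part (a) and give
$$\rho,\ \lambda,\ \mathrm{err}\le Cr/m.\tag{12}$$

We record a consequence. From a given initial state, the paths with at least two switches have total $\omega$-weight at most $\binom{2r}2\rho^2\le2r^2\rho^2$. Under (12), both $\omega(\mathbf a)$ and $\nu_s/\mu_s$ are $1+o(1)$. Since $E_{\mathbf a}(\mu_s/\mu_{\mathbf a})=1$, keeping only $\mathbf a$ in the denominator gives
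$$E_{\mathbf a}Q_\theta^{aa}(s\ne\mathbf a\mid X)\le Cr^2\rho^2.\tag{13}$$

### Step 5. A lower bound on the fitted transitions

Now assume that $z$ is persistent. Each window then has at most one switch. For $a\ne b$, we claim that
$$c_{ab}/N\le C(p_{ab}+\rho^2+r^2m^{-3}).\tag{14}$$

For $-r\le h<r$, let $y^h\in\Omega_{ab}$ equal $a$ up to site $h$ and $b$ afterwards. Put $y=y^0$ and $Z=\sum_{s\in\Omega_{ab}}\omega(s)\mu_s/\mu_y$.

We have $|y^h-y|=|h|$. A path in $\Omega_{ab}$ with exactly two switches, after sites $h<h'$, passes through a third state. Its distance from $y$ is therefore at least $\max(|h|,|h'|)$. By (9) and (12),
$$E_y\sqrt Z\le C\sqrt{p_{ab}}+C\rho+\sum_{n\ge3}(2rk\sqrt\rho)^n\le C(\sqrt{p_{ab}}+\rho).$$
Also $Q_\theta^{ab}(y\mid X)\ge cp_{ab}/Z$. By Markov's inequality, there is a constant $c_1>0$ such that, with $\mu_y$-probability at least $1/2$,
$$Q_\theta^{ab}(s_0=a,s_1=b\mid X)\ge\xi:=\frac{c_1p_{ab}}{p_{ab}+\rho^2}.$$

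At times $t\in T$ with $(z_t,z_{t+1})=(a,b)$, put $g_t=\min\{1,Q_t(s_0=a,s_1=b)/\xi\}$. Put $g_t=0$ at other times. Since $\xi\ge c\varepsilon$ on $\Theta$, Lemma 7 applies. At our parameter, $v\ge(c_{ab}-2)/(2N)$. Hence
$$\frac1N\sum_tg_t\ge\frac v2-Cr^2m^{-3}\ge\frac{c_{ab}}{4N}-Cr^2m^{-3}.$$
At good times, $\Pi(S_t=a,S_{t+1}=b)\ge\xi g_t-m^{-10}\ge\xi(g_t-Cm^{-4})$. Summing and using the last inequality in (10), we get
$$Cp_{ab}\ge\xi\Big(\frac{c_{ab}}{4N}-Cr^2m^{-3}\Big).$$
This is (14).

### Step 6. Cancellation, and proof of part (b)

Let $f:[k]^2\times A\to[0,1]$, and write $f(s,x)=f(s_0,s_1,x_0)$ on windows. Define
$$\Gamma(f)=\frac1N\sum_{t<N}\big[E_\Pi f(S_t,S_{t+1},X_t)-f(z_t,z_{t+1},X_t)\big].$$
Let $Q^{ab}$ be $Q_\theta^{ab}$ with $\nu$ replaced by $\mu$. For $y\in\Omega_{ab}$, put
$$B(y)=E_y\sum_sQ^{ab}(s\mid X)\big(f(s,X)-f(y,X)\big).$$

Apply Lemma 7 to $g_t=\sum_sQ_t(s)\big(f(s,X^t)-f(z^t,X^t)\big)$. We have $|g_t|\le Q_t(s\ne z^t)$. By (13) and the count of nonconstant windows,
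$$\frac1N\sum_{t\in T}E\,Q_t(s\ne z^t)\le Cr/m.$$
The fluctuation is therefore $O(r^{3/2}m^{-2})$.

Replacing $\nu$ by $\mu$ multiplies each $Q_t(s)$ by $1+O(r\lambda)$. The term $s=z^t$ vanishes, so the average of $Eg_t$ changes by $O(\lambda r^2/m)$. Together with Step 3, this gives
$$\Gamma(f)=\frac1N\sum_{t\in T}B(z^t)+O\big(\lambda r^2/m+r^{3/2}m^{-2}\big).\tag{15}$$

For $s,y\in\Omega_{ab}$, Bayes' rule gives the symmetry (often called the Nishimori identity)
$$\omega(y)\mu_y(x)Q^{ab}(s\mid x)=\omega(s)\mu_s(x)Q^{ab}(y\mid x).\tag{16}$$
Since $f(s,x)-f(y,x)$ is antisymmetric in $s$ and $y$,
$$\sum_{y\in\Omega_{ab}}\omega(y)B(y)=0.\tag{17}$$

For $a\ne b$, let $\Sigma_{ab}=\sum_hB(y^h)$. We have $\omega(y^h)=p_{ab}(1+O(r\rho))$, and the other paths in $\Omega_{ab}$ have total weight at most $2r^2\rho^2$. Since $|B|\le1$, identity (17) and the trivial bound give
$$p_{ab}|\Sigma_{ab}|\le Cr^2\rho^2,\qquad|\Sigma_{ab}|\le2r.$$
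Combining these with (14),
$$\frac{c_{ab}}N|\Sigma_{ab}|\le Cr^2\rho^2+Cr^3m^{-3}.$$

Every switch of $z$, apart from at most two near the ends, appears once in each of the $2r$ window positions. The nonconstant windows therefore contribute
$$\sum_{a\ne b}\frac{c_{ab}}N\Sigma_{ab}+O(r/N)\tag{18}$$
to the average in (15). The constant windows contribute $O(r^2\rho^2)$, by (13). Thus
$$|\Gamma(f)|\le C\big(r^2\rho^2+\lambda r^2/m+r^{3/2}m^{-2}\big).\tag{19}$$

Take $f=1\{s_0=j,x_0=x\}$ and $f=1\{s_0=a,s_1=b\}$. All normalizing counts are at least $wN/2$. So the right side of (19) also bounds $\|\bar\nu_j-\mu_j^\circ\|$ and $|\bar p_{ab}-p^\circ_{ab}|$, up to a constant.

By (12), this bound is $O(r^4/m^2)$. Since $p^\circ_{ab}\le C/m$ for $a\ne b$, inequalities (8) and (10) now give $\rho\le C/m$ and $\lambda\le Crm^{-3/2}$. Substituting these into (19) improves the bound to $O(r^2/m^2)$. Finally, (10) and $|p_{ab}-\hat p_{ab}|\le k\varepsilon$ give part (b). ∎

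### Proof of Corollary 3

Put $\bar m=\min\{m,(N/2u)^{1/3}\}$. If $\bar m<m_0$, the bounds are trivial after enlarging $C$. Otherwise apply Theorem 2(b) with $\bar m$ and $2u$ in place of $m$ and $u$. We have
$$\frac{\log^2\bar m}{\bar m^2}\le\frac{\log^2m}{m^2}+C\sqrt{\frac uN}.$$
Also $\max_j\|\mu^\circ_j-\mu_j\|\le C\sqrt{u/N}$ with probability at least $1-e^{-2u}$. This proves the first claim.

For $D^*$, put $\omega_a=\sum_bc_{ab}/(N-1)$ and take $\phi(x,a)=\omega_a\mu_a(x)$. Then
$$M-M_{\phi,\hat\theta}=\sum_{a,b}\omega_a\,\mu_a\otimes(p^\circ_{ab}\mu_b-\hat p_{ab}\hat\nu_b),$$
and the bound follows. For the last claim, take $u=\log N$ and note that $\sqrt N\log^2\bar m/\bar m^2\to0$. ∎

## 6. Proof of Theorem 4

Section 5 applies with $w=1/(2k)$ and $u=N/m^3\to\infty$. We work on its likely events and keep its notation.

### Part (a)

By Theorem 2(b), both $p_{12}$ and $p_{21}$ equal $1/m+O(r^2/m^2)$. All other off-diagonal entries are $O(r^2/m^2)$.

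Fix $x\in A$ and take
$$f=1\{s_0=1\}\big(1\{x_0=x\}-\mu_1(x)\big).$$
Formula (15) applies by linearity, with remainder $o(r^2/m^2)$. We have $|n_1-N_1|/N\le Cr/m$ and $\|\bar\nu_1-\mu_1\|\le Crm^{-3/2}$. With (10), this gives
$$\Gamma(f)=\frac{N_1}N(\hat\nu_1-\mu_1^\circ)(x)+o(r^2/m^2).\tag{20}$$

**Nonconstant windows.** In $\Omega_{12}$,
$$\omega(y^h)=\omega(y^0)(p_{11}/p_{22})^h=\omega(y^0)\big(1+O(r^3/m^2)\big),\qquad\omega(y^0)\sim1/m.$$
Every other path in $\Omega_{12}$ visits a third state or has at least three switches. These paths have total weight $O(r^3/m^3)$.

By (17), $\Sigma_{12}=O(r^4/m^2)$, and the same holds for $\Sigma_{21}$. There are at most $k$ switches of other types in $z$. So (18) is $o(r^2/m^2)$.

**Constant windows.** By (16),
$$B(\mathbf a)=\sum_{s\in\Omega_{aa}}\frac{\omega(s)}{\omega(\mathbf a)}E_s\Big[Q^{aa}(\mathbf a\mid X)\big(f(s,X)-f(\mathbf a,X)\big)\Big].\tag{21}$$
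Only paths with $s_0\ne a$ contribute. For $a\ge3$ their total weight is $O(r^3/m^3)$.

Let $\{a,b\}=\{1,2\}$. Up to the same error, only the paths $s_I$ contribute, where $s_I$ equals $b$ on an interior interval $I\ni0$ and equals $a$ elsewhere. There are $O(r^2)$ such paths, and uniformly
$$\omega(s_I)/\omega(\mathbf a)=(1+o(1))m^{-2}.$$

Put $\ell^*=2\log m/\mathrm{KL}(\mu_b\|\mu_a)$. Jensen's inequality gives $\mathrm{KL}(\mu_b\|\mu_a)\ge2\gamma$, so $2\ell^*<r$. Let $\Lambda_I=\mu_{s_I}/\mu_{\mathbf a}$. Under $\mu_{s_I}$, the variable $\log\Lambda_I$ has mean $2(|I|/\ell^*)\log m$ and variance $O(\log m)$. Fix $\zeta\in(0,1)$. Chebyshev's inequality gives the following, uniformly in $I$.

- If $|I|\ge(1+\zeta)\ell^*$, then $Q^{aa}(\mathbf a\mid X)\le Cm^2/\Lambda_I\to0$ in probability.
- If $|I|\le(1-\zeta)\ell^*$, then a change of measure and (13) give
$$E_{s_I}Q^{aa}(s\ne\mathbf a\mid X)\le\mu_{s_I}(\Lambda_I>m^{2-\zeta})+Cm^{2-\zeta}r^2/m^2\to0.$$

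For $\ell\le2\ell^*$, exactly $\ell$ intervals of length $\ell$ contain $0$. The expectation of $f(s_I,X)-f(\mathbf a,X)$ under $\mu_{s_I}$ is $\mu_1(x)-\mu_2(x)$ when $a=1$, and zero when $a=2$.

Insert these facts in (21), let $m\to\infty$, and then let $\zeta\to0$. We obtain $B(\mathbf 2)=o(r^2/m^2)$ and
$$B(\mathbf 1)=\frac1{2m^2}\Big(\frac{2\log m}{\mathrm{KL}(\mu_2\|\mu_1)}\Big)^2\big(\mu_1(x)-\mu_2(x)\big)+o(r^2/m^2).$$
The proportion of windows equal to $\mathbf 1$ is $N_1/N+o(1)$. Comparing (15) with (20) proves part (a).

### Part (b)

Here $N=2kmJ$ and $\operatorname{sw}(z)\le2J+k-3\le N/m$. Every window has at most two switches, and Steps 1–4 apply.

Let $\tilde z=1^{2mJ}2^{2mJ}\cdots k^{2mJ}$ be $z$ with its short visits to state $2$ erased. For all but $O(r)$ times $t$, the window $\tilde z^t$ is a constant path $\mathbf a$. It differs from $z^t$ in at most $\ell$ sites, so the choice of $\ell$ gives $\mu_{z^t}\le\sqrt m\,\mu_{\mathbf a}$. By (12) and (13),
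$$E\,Q_\theta^{aa}(s_0\ne a\mid X^t)\le Cr^4m^{-3/2}.$$
Lemmas 6 and 7 then give $N^{-1}\sum_t\Pi(S_t\ne\tilde z_t)=o(1/m)$.

By (10), $\hat\nu_1$ is therefore within $o(1/m)$ of the empirical distribution of $X_1,\dots,X_{2mJ}$. That distribution equals
$$\mu_1+\frac\ell{2m}(\mu_2-\mu_1)+O_P(N^{-1/2}).$$
Together with (8), this proves part (b). ∎

## References

1. M. Kozdoba and S. Mannor, *Clustering time series and the surprising resilience of HMMs*, arXiv:1605.02531 (2016).
2. L. Mevel and L. Finesso, *Asymptotical statistics of misspecified hidden Markov models*, IEEE Trans. Automat. Control 49 (2004).
3. R. Douc and E. Moulines, *Asymptotic properties of the maximum likelihood estimation in misspecified hidden Markov models*, Ann. Statist. 40 (2012), 2697–2732.
4. L. Lehéricy, *Nonasymptotic control of the MLE for misspecified nonparametric hidden Markov models*, arXiv:1807.03997.
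5. K. Abraham, E. Gassiat and Z. Naulet, *Fundamental limits for learning hidden Markov model parameters*, IEEE Trans. Inform. Theory 69 (2023).
6. T. Pham, D. Le, A. Rinaldo and N. Ho, *The statistical geometry of latent recovery in hidden Markov models*, arXiv:2611.00680 (2026).
7. L. Shue, B. D. O. Anderson and F. De Bruyne, *Asymptotic smoothing errors for hidden Markov models*, IEEE Trans. Signal Process. 48 (2000), 3289–3302.
8. L. E. Baum, T. Petrie, G. Soules and N. Weiss, *A maximization technique occurring in the statistical analysis of probabilistic functions of Markov chains*, Ann. Math. Statist. 41 (1970).
9. Yu. M. Shtarkov, *Universal sequential coding of single messages*, Probl. Inform. Transm. 23 (1987).
10. J. van den Berg, *A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet*, Comm. Math. Phys. 152 (1993).
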